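\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Decay for the Viscous Camassa-Holm Equations]{On a Short Proof of Decay for the Viscous Camassa-Holm Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Navier-Stokes-alpha, Camassa-Holm, decay, Nash inequality}
\subjclass[2020]{35B40; 35Q35}

\begin{abstract}
Bjorland and Schonbek showed that solutions of the viscous Camassa-Holm equations in $\R^n$, $n=2,3,4$, with data in $H^K\cap L^1$ decay, together with their space and time derivatives, at the rates of the heat equation. We give a short, self-contained proof for data of any size. Nash's inequality and the energy identity yield a separable differential inequality which bounds the Fourier transform of the solution before any decay is known. The rate for each space derivative then comes from one scalar inequality, with no bootstrap and no induction on the order. Existence, uniqueness and the non-uniform decay for $L^2$ data follow from the same estimates.

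\medskip
\noindent\textbf{Une preuve courte de la d\'ecroissance pour les \'equations de Camassa-Holm visqueuses.}
R\'esum\'e : Nous red\'emontrons les taux de d\'ecroissance de Bjorland et Schonbek. L'in\'egalit\'e de Nash et l'identit\'e d'\'energie fournissent directement une borne uniforme sur la transform\'ee de Fourier de la solution, dont on d\'eduit le taux de chaque d\'eriv\'ee.
\end{abstract}

\maketitle

\section{Introduction}

For constants $\nu,\alpha>0$, the viscous Camassa-Holm equations (VCHE) are the system
\begin{equation}\label{VCHE}
\begin{aligned}
v_t+u\cdot\nabla v+v\cdot\nabla u^T+\nabla\pi&=\nu\Delta v,\\
u-\alpha^2\Delta u&=v,\\
\nabla\cdot v&=0,
\end{aligned}
\end{equation}
where $(v\cdot\nabla u^T)_i=\sum_jv_j\partial_iu_j$. The model, also known as Navier-Stokes-$\alpha$, goes back to \cite{CH}, \cite{HMR}. Its three dimensional well-posedness was proved in \cite{FHT} for periodic flows and in \cite{MS} for bounded domains. Bjorland and Schonbek \cite{BS} treated $\R^n$, $n=2,3,4$. Their main decay theorem \cite[Theorem 6.10]{BS} states that for divergence free $v_0\in H^K\cap L^1$,
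\begin{equation}\label{goal}
\|\partial_t^p\nabla^mv(t)\|_2^2\leq C(1+t)^{-2p-m-n/2},\qquad m+2p\leq K.
\end{equation}
The purpose of this paper is to give a simpler proof of \eqref{goal}.

The proof in \cite{BS} rests on the Fourier Splitting Method \cite{S85}, \cite{S86}, \cite{W}, with a Gronwall argument of the kind used in \cite{Z}. Rates are found for $u$ and then for $\nabla v$, and from these one learns that $\hat v$ is bounded. Higher derivatives require an induction with a bootstrap at each step. Time derivatives require new frequency bounds and a double induction. Fourier splitting is also the basis of the extensions to other classes of data in \cite{AT} and to fractional viscosity in \cite{GHM}. For the Navier-Stokes equations and related systems, energy methods which pass from a given $L^2$ rate to rates for derivatives appear in \cite{GNPZ}, \cite{D}, and a Littlewood-Paley approach in the plane appears in \cite{L}.

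Closest to our argument is the method of Nash \cite{N}, in the form developed by Guo and Wang \cite{GW}: a bound on the low frequencies, uniform in time, turns an energy inequality into a closed differential inequality by interpolation. The difficulty is to obtain that bound for large data, particularly when $n=2$. We do this as follows. Put $w=(1-\alpha^2\Delta)^{-1/2}v$ and $E=\|w\|_2^2$, so that $E'=-2\nu\|\nabla w\|_2^2$. As in \cite{S85}, \cite{BS}, Duhamel's formula bounds $\|\hat w(t)\|_\infty$ by a function $M(t)$ with $M'=C\|w\|_2\|\nabla w\|_2$. Nash's inequality, applied with this still unknown $M$, gives
\[
M^{-2/n}M'\leq -\frac{C}{\nu}\big(E^{1-1/n}\big)'.
\]
The right side has a bounded integral, while $\int^\infty r^{-2/n}\,dr=\infty$ for $n\geq2$. So $M$ is bounded. We have not found this step in the literature. The second simplification comes from the choice of $w$. A single inequality for the symbol of the nonlinearity shows that, for $n=2,3,4$, the field $w$ obeys the familiar energy estimates of the two dimensional Navier-Stokes equations. Consequently we never wait for the solution to become small, and the time derivatives can be read off from the equation.

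Section two fixes notation and lists the textbook facts we use. No result of \cite{BS} is assumed. Section three derives the equation for $w$ and its estimates. Section four states the existence theorem, whose proof is in the appendix. Section five recovers the results of \cite{BS} on data in $L^2$; it is not needed for \eqref{goal}, which is proved in section six. We work in the whole space throughout, and do not discuss bounded domains or the limit $\alpha\to0$.

\section{Notation}

Always $n\in\{2,3,4\}$. We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product. The subscript $\sigma$ marks spaces of divergence free fields, and $\PP$ is the orthogonal projection onto $L^2_\sigma$. The Fourier transform $\hat f$ is unitary, and
\[
|f|_s=\big\||\xi|^s\hat f\big\|_2,\qquad s\geq0.
\]
Thus $|f|_m=\|\nabla^mf\|_2$ for integer $m$. For integers $k\geq1$ let
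\[
X^k_T=C([0,T];H^k_\sigma)\cap L^2(0,T;H^{k+1}),
\]
with the sum of the two norms. Unless more is said, constants $C,c>0$ may depend on $n,\nu,\alpha$ and the orders of the derivatives involved.

We use H\"older's inequality in the form
\begin{equation}\label{interp}
|f|_{(1-\theta)r+\theta s}\leq|f|_r^{1-\theta}|f|_s^\theta,\qquad 0\leq\theta\leq1,
\end{equation}
and the Sobolev inequality \cite[Theorem 1.38]{BCD}
\begin{equation}\label{sob}
\|f\|_q\leq C|f|_s,\qquad 0\leq s<\frac n2,\quad \frac1q=\frac12-\frac sn.
\end{equation}
We also use the $L^2$ theory of the heat equation. If $f_0\in H^k_\sigma$ and $h\in L^2(0,T;H^{k-1}_\sigma)$, the problem $f_t-\nu\Delta f=h$, $f(0)=f_0$, has a unique solution in $X^k_T$, given by Duhamel's formula. For $T\leq1$,
\begin{equation}\label{heat}
\|f\|_{X^k_T}\leq C\big(\|f_0\|_{H^k}+\|h\|_{L^2(0,T;H^{k-1})}\big).
\end{equation}
For integers $0\leq m\leq k$ the function $|f|_m^2$ is absolutely continuous, and
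\begin{equation}\label{heatenergy}
\frac12\frac{d}{dt}|f|_m^2+\nu|f|_{m+1}^2=\operatorname{Re}\int|\xi|^{2m}\,\hat h\cdot\overline{\hat f}\,d\xi .
\end{equation}

\section{Preliminaries}

Let $a(r)=(1+\alpha^2r^2)^{1/2}$, abbreviate $a(|\xi|)$ to $a(\xi)$, and let $J$ be the Fourier multiplier with this symbol. Our unknown is
\[
w=J^{-1}v=Ju.
\]
By Plancherel's theorem,
\begin{equation}\label{vw}
|w|_0^2=\|u\|_2^2+\alpha^2\|\nabla u\|_2^2,\qquad
\|\nabla^mv\|_2^2=|w|_m^2+\alpha^2|w|_{m+1}^2.
\end{equation}
For $f,g\in H^1$ define $B(f,g)=J^{-1}\PP\operatorname{div}S(f,g)$, where $(\operatorname{div}S)_i=\sum_l\partial_lS_{il}$ and
\[
S_{il}(f,g)=(J^{-1}f_l)(Jg_i)-\alpha^2(\partial_lJ^{-1}f)\cdot(\partial_iJ^{-1}g).
\]
The first lemma expresses the known divergence form and energy cancellation of the VCHE in this notation.

\begin{Lemma}\label{form}
If $w\in H^2_\sigma$, $u=J^{-1}w$ and $v=Jw$, then
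\[
B(w,w)=J^{-1}\PP(u\cdot\nabla v+v\cdot\nabla u^T),\qquad \langle B(w,w),w\rangle=0.
\]
\end{Lemma}

\begin{proof}
Here $u\in H^3\subset L^\infty$, and $v,\nabla u,\nabla^2u\in H^1\subset L^4$, so the products below lie in $L^2$. From $\nabla\cdot u=0$ and $v=u-\alpha^2\Delta u$ we get
\[
(u\cdot\nabla v+v\cdot\nabla u^T)_i=\sum_l\partial_l\big(u_lv_i-\alpha^2\partial_lu\cdot\partial_iu\big)
+\tfrac12\partial_i\big(|u|^2+\alpha^2|\nabla u|^2\big),
\]
and $\PP$ removes the gradient. Hence
\[
\langle B(w,w),w\rangle=\langle u\cdot\nabla v+v\cdot\nabla u^T,u\rangle=\int u\cdot\nabla(u\cdot v)\,dx=0.\qedhere
\]
\end{proof}

Applying $J^{-1}\PP$ to the VCHE therefore gives
\begin{equation}\label{weq}
w_t-\nu\Delta w+B(w,w)=0,\qquad w(0)=w_0=J^{-1}v_0.
\end{equation}
The next lemma contains the only other information about $B$ that we need.

\begin{Lemma}\label{bilinear}
There is a constant $C_0=C_0(n)$ such that for $f\in H^1$,
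\begin{equation}\label{Binf}
\|\widehat{B(f,f)}\|_\infty\leq C_0|f|_0|f|_1.
\end{equation}
For real $s\geq0$ and $f,g\in H^{s+3/2}$,
\begin{equation}\label{B2}
|B(f,g)|_s\leq C\big(|f|_{s+3/2}|g|_{1/2}+|g|_{s+3/2}|f|_{1/2}\big).
\end{equation}
\end{Lemma}

\begin{proof}
Write $\zeta=\xi-\eta$. Since $\alpha^2|\eta||\zeta|\leq a(\eta)a(\zeta)$, the definition of $B$ gives
\[
|\xi|^s|\widehat{B(f,g)}(\xi)|\leq C(n)\int\frac{|\xi|^{s+1}}{a(\xi)}\Big(\frac{a(\zeta)}{a(\eta)}+1\Big)|\hat f(\eta)||\hat g(\zeta)|\,d\eta.
\]
Let $R$ be the larger and $r$ the smaller of $|\eta|,|\zeta|$. The function $\rho^{s+1}/a(\rho)$ is increasing and $|\xi|\leq2R$, so
\[
\frac{|\xi|^{s+1}}{a(\xi)}\Big(\frac{a(\zeta)}{a(\eta)}+1\Big)
\leq\frac{(2R)^{s+1}}{a(R)}\cdot\frac{2a(R)}{a(r)}=2^{s+2}\frac{R^{s+1}}{a(r)}.
\]
It follows that
\begin{equation}\label{symbol}
|\xi|^s|\widehat{B(f,g)}|\leq C(n,s)\Big[\big(|\xi|^{s+1}|\hat f|\big)*\frac{|\hat g|}{a}+\big(|\xi|^{s+1}|\hat g|\big)*\frac{|\hat f|}{a}\Big].
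\end{equation}
Taking $s=0$ and using $a\geq1$ and the Cauchy-Schwarz inequality proves \eqref{Binf}.

For \eqref{B2}, define $F,G$ by $\hat F=|\xi|^{s+1}|\hat f|$ and $\hat G=|\hat g|/a$. By Plancherel's theorem, H\"older's inequality and \eqref{sob},
\[
\|\hat F*\hat G\|_2\leq C\|F\|_{\frac{2n}{n-1}}\|G\|_{2n}\leq C|F|_{1/2}|G|_{(n-1)/2}.
\]
Now $|F|_{1/2}=|f|_{s+3/2}$. Because $2\leq n\leq4$ we have $(\alpha|\xi|)^{(n-2)/2}\leq a(\xi)$, so $|G|_{(n-1)/2}\leq C|g|_{1/2}$. The other term of \eqref{symbol} is symmetric.
\end{proof}

Since $\|f\|_{H^{k+1/2}}^2\leq\|f\|_{H^k}\|f\|_{H^{k+1}}$, we have $\|f\|_{L^2(0,T;H^{k+1/2})}\leq T^{1/4}\|f\|_{X^k_T}$. Using \eqref{B2} with $s=0$ and $s=k-1$ we obtain
\begin{equation}\label{BX}
\|B(f,g)\|_{L^2(0,T;H^{k-1})}\leq CT^{1/4}\|f\|_{X^k_T}\|g\|_{X^k_T}.
\end{equation}
In particular the linear theory of section two applies to solutions of \eqref{weq} in $X^k_T$. For such a solution we write
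\[
y_m(t)=|w(t)|_m^2.
\]

\begin{Lemma}\label{energy}
Let $w\in X^k_T$ solve \eqref{weq}. Then, almost everywhere in $[0,T]$,
\begin{align}
y_0'+2\nu y_1&=0,\label{E0}\\
y_m'+\nu y_{m+1}&\leq\lambda y_m,\qquad 1\leq m\leq k,\label{Em}
\end{align}
where $\lambda=Cy_0y_1$ satisfies $\int_0^T\lambda\,dt\leq\Gamma:=C\|v_0\|_2^4$, with $C$ independent of $T$. Moreover,
\begin{equation}\label{duhamel}
|\hat w(\xi,t)|\leq|\hat w_0(\xi)|+C_0\int_0^t\sqrt{y_0y_1}\,d\tau\qquad\text{for a.e. }\xi.
\end{equation}
\end{Lemma}

\begin{proof}
Lemma \ref{form} and \eqref{heatenergy} give \eqref{E0}. For $m\geq1$, we use \eqref{heatenergy}, \eqref{B2}, \eqref{interp} and Young's inequality:
\begin{align*}
y_m'+2\nu y_{m+1}&\leq2|B(w,w)|_{m-1}|w|_{m+1}\leq C|w|_{1/2}|w|_{m+1/2}|w|_{m+1}\\
&\leq C(y_0y_1y_m)^{1/4}y_{m+1}^{3/4}\leq\nu y_{m+1}+Cy_0y_1y_m.
\end{align*}
By \eqref{E0}, $\int_0^Ty_0y_1\,dt\leq y_0(0)^2/4\nu\leq\|v_0\|_2^4/4\nu$. Finally, \eqref{duhamel} follows from \eqref{Binf} and
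\[
\hat w(t)=e^{-\nu t|\xi|^2}\hat w_0-\int_0^te^{-\nu(t-\tau)|\xi|^2}\widehat{B(w,w)}(\tau)\,d\tau.\qedhere
\]
\end{proof}

Gronwall's inequality now gives, for $0\leq m\leq k$ and $0\leq s\leq t\leq T$,
\begin{equation}\label{gronwall}
y_m(t)+\nu\int_s^ty_{m+1}\,d\tau\leq e^\Gamma y_m(s).
\end{equation}

\section{Existence of Solutions for the VCHE}

We use the same class of solutions as \cite[Definition 4.1]{BS}.

\begin{Definition}\label{weak}
A weak solution with data $v_0\in L^2_\sigma$ is a field $v$ with $v(0)=v_0$ such that, for every $T>0$,
\[
v\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1_\sigma),\qquad v_t\in L^2(0,T;(H^1_\sigma)'),
\]
and the first equation of \eqref{VCHE}, with $u=J^{-2}v$, holds when tested against divergence free fields.
\end{Definition}

\begin{Theorem}\label{exist}
Let $K\geq0$ be an integer, $k=K+1$, and $v_0\in H^K_\sigma$. There is exactly one weak solution $v$. The field $w=J^{-1}v$ solves \eqref{weq}, belongs to $X^k_T$ for all $T$, and belongs to $C^p([0,\infty);H^{k-2p})$ when $2p\leq k$. For $2p+2\leq k$,
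\begin{equation}\label{leibniz}
\partial_t^{p+1}w=\nu\Delta\partial_t^pw-\sum_{q=0}^p\binom pqB(\partial_t^qw,\partial_t^{p-q}w).
\end{equation}
For $m+2p\leq K$,
\begin{equation}\label{reg}
\sup_{t\geq0}\|\partial_t^p\nabla^mv\|_2^2+\nu\int_0^\infty\|\partial_t^p\nabla^{m+1}v\|_2^2\,dt\leq C(\|v_0\|_{H^K}).
\end{equation}
\end{Theorem}

The proof, a contraction argument based on \eqref{BX} and continued by \eqref{gronwall}, is in the appendix. By uniqueness, $v$ is the solution considered in \cite{BS}.

\section{Large Time Behavior of the VCHE: Non-Uniform Decay}

The two statements of this section correspond to \cite[Theorems 5.2 and 5.4]{BS}. Both use \eqref{gronwall} with $m=k=1$.

\begin{Theorem}
If $v_0\in L^2_\sigma$, then $\|v(t)\|_2\to0$ as $t\to\infty$.
\end{Theorem}

\begin{proof}
By \eqref{E0}, $y_1$ is integrable, so \eqref{gronwall} gives $ty_1(t)\leq2e^\Gamma\int_{t/2}^ty_1\,d\tau\to0$. As $y_0$ is bounded, $\int_0^t\sqrt{y_0y_1}\,d\tau=o(t^{1/2})$. Using \eqref{duhamel} on the ball $|\xi|\leq t^{-1/2}$, and $1\leq t|\xi|^2$ outside it,
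\[
|w(t)|_0\leq\|\hat w_0\|_{L^2(|\xi|\leq t^{-1/2})}+Ct^{-n/4}\int_0^t\sqrt{y_0y_1}\,d\tau+\sqrt{ty_1(t)}.
\]
Each term tends to zero, since $n\geq2$. Hence $\|v\|_2^2=y_0+\alpha^2y_1\to0$.
\end{proof}

To see that no rate is possible we dilate the data, as in \cite{S86}, \cite{BS}.

\begin{Theorem}
For all $\beta,T>0$, the supremum of $\|v(T)\|_2$ over data with $\|v_0\|_2=\beta$ is at least $\beta$. Thus no bound depending only on $t$ and $\|v_0\|_2$ can tend to zero.
\end{Theorem}

\begin{proof}
Fix $\phi\in H^1_\sigma$ with $\|\phi\|_2=\beta$ and let $v_0(x)=\epsilon^{n/2}\phi(\epsilon x)$. Then $\|v_0\|_2=\beta$, the number $\Gamma$ does not depend on $\epsilon$, and $y_1(0)\leq\epsilon^2\|\nabla\phi\|_2^2$. By \eqref{vw}, \eqref{E0} and \eqref{gronwall},
\[
\|v(T)\|_2^2\geq y_0(T)\geq y_0(0)-2\nu Te^\Gamma y_1(0)=\beta^2-(\alpha^2+2\nu Te^\Gamma)y_1(0).
\]
Let $\epsilon\to0$.
\end{proof}

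\section{Large Time Behavior of the VCHE: Algebraic Decay}

In this section $v$ is the solution with data $v_0\in H^K_\sigma\cap L^1$, and $k=K+1$. We may assume $v_0\neq0$. We begin with Nash's inequality \cite{N} in the form we need.

\begin{Lemma}\label{nash}
Let $m\geq0$ and $\gamma=m+n/2$. If $f\in H^{m+1}$ and $\|\hat f\|_\infty\leq M$ with $M>0$, then
\[
|f|_{m+1}^2\geq c(m,n)\,M^{-2/\gamma}\big(|f|_m^2\big)^{1+1/\gamma}.
\]
\end{Lemma}

\begin{proof}
For every $\rho>0$, integrating separately over $|\xi|\leq\rho$ and $|\xi|>\rho$ gives
\[
|f|_m^2\leq C(m,n)M^2\rho^{2\gamma}+\rho^{-2}|f|_{m+1}^2.
\]
If $f\neq0$, choose $\rho$ so that the first term on the right equals $\frac12|f|_m^2$.
\end{proof}

The following lemma is the key step.

\begin{Lemma}\label{key}
For all $t\geq0$ we have $\|\hat w(t)\|_\infty\leq M_*$, where, with $C=C(n)$,
\[
M_*=\begin{cases}
\|v_0\|_1\exp\big(C\nu^{-1}\|v_0\|_2\big),&n=2,\\[3pt]
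\big(\|v_0\|_1^{1-2/n}+C\nu^{-1}\|v_0\|_2^{2-2/n}\big)^{n/(n-2)},&n=3,4.
\end{cases}
\]
\end{Lemma}

\begin{proof}
In this proof constants depend only on $n$. Set
\[
M(t)=\|v_0\|_1+C_0\int_0^t\sqrt{y_0y_1}\,d\tau.
\]
Since $|\hat w_0|\leq|\hat v_0|\leq\|v_0\|_1$, inequality \eqref{duhamel} gives $\|\hat w(t)\|_\infty\leq M(t)$. Lemma \ref{nash} with $m=0$ then says
\[
y_0^{1/2+1/n}\leq CM^{2/n}y_1^{1/2}.
\]
As long as $y_0>0$, this and \eqref{E0} yield
\[
M^{-2/n}M'=C_0M^{-2/n}y_0^{1/2}y_1^{1/2}\leq Cy_0^{-1/n}y_1
=-\frac{C}{2\nu(1-1/n)}\big(y_0^{1-1/n}\big)'.
\]
If $y_0$ ever vanishes, it remains zero by \eqref{E0}, and $M$ is constant from then on. Integrating, we find for every $t$ that
\[
\int_{\|v_0\|_1}^{M(t)}r^{-2/n}\,dr\leq\frac C\nu\,y_0(0)^{1-1/n}\leq\frac C\nu\|v_0\|_2^{2-2/n}.
\]
Evaluating the left side gives $M(t)\leq M_*$.
\end{proof}

From here on, $C$ may also depend on $\|v_0\|_1$ and $\|v_0\|_{H^K}$.

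\begin{Theorem}\label{space}
For all real $s\in[0,k]$ and $t\geq0$,
\[
|w(t)|_s\leq C(1+t)^{-s/2-n/4}.
\]
\end{Theorem}

\begin{proof}
By \eqref{interp} it is enough to treat $s=m\in\{0,k\}$. Let $\gamma=m+n/2$ and $z=e^{-\Lambda}y_m$, where $\Lambda(t)=\int_0^t\lambda\,d\tau\in[0,\Gamma]$. For $m=0$ we take $\Lambda=0$ instead. Lemmas \ref{energy}, \ref{nash} and \ref{key}, with $z\leq y_m$, give
\[
z'\leq-\nu e^{-\Lambda}y_{m+1}\leq-c\nu M_*^{-2/\gamma}z^{1+1/\gamma},\qquad c=c(m,n).
\]
So $z$ is nonincreasing, and $(z^{-1/\gamma})'\geq c\nu\gamma^{-1}M_*^{-2/\gamma}$ while $z>0$. Therefore
\begin{equation}\label{explicit}
y_m(t)\leq e^{\Lambda(t)}\Big(y_m(0)^{-1/\gamma}+c\nu\gamma^{-1}M_*^{-2/\gamma}\,t\Big)^{-\gamma}.
\end{equation}
Since $y_m(0)\leq C\|v_0\|_{H^K}^2$, the right side is at most $C(1+t)^{-\gamma}$.
\end{proof}

We can now prove the main result.

\begin{Theorem}[Bjorland and Schonbek]\label{main}
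Let $n\in\{2,3,4\}$, let $K\geq0$ be an integer, and let $v$ be the weak solution of the VCHE with data $v_0\in H^K_\sigma\cap L^1(\R^n)$. For all $m+2p\leq K$ and $t\geq0$,
\[
\|\partial_t^p\nabla^mv(t)\|_2^2\leq C(1+t)^{-2p-m-n/2},
\]
where $C$ depends only on $n,\nu,\alpha,K,\|v_0\|_1$ and $\|v_0\|_{H^K}$.
\end{Theorem}

\begin{proof}
We claim that
\begin{equation}\label{claim}
|\partial_t^pw(t)|_s\leq C(1+t)^{-p-s/2-n/4},\qquad 0\leq s\leq k-2p.
\end{equation}
For $p=0$ this is Theorem \ref{space}. Suppose it holds up to order $p$, and let $0\leq s\leq k-2p-2$. The linear term of \eqref{leibniz} satisfies
\[
|\Delta\partial_t^pw|_s=|\partial_t^pw|_{s+2}\leq C(1+t)^{-(p+1)-s/2-n/4}.
\]
By \eqref{B2}, and \eqref{claim} with the indices $s+3/2$ and $1/2$, each nonlinear term decays faster:
\[
|B(\partial_t^qw,\partial_t^{p-q}w)|_s\leq C(1+t)^{-(p+1)-s/2-n/2}.
\]
This proves \eqref{claim}. If $m+2p\leq K$ then $m+1\leq k-2p$, and so
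\[
\|\partial_t^p\nabla^mv\|_2^2=|\partial_t^pw|_m^2+\alpha^2|\partial_t^pw|_{m+1}^2\leq C(1+t)^{-2p-m-n/2}.\qedhere
\]
\end{proof}

\begin{Remark}
Integrability of $v_0$ was used only to bound $\hat v_0$, so $\|v_0\|_1$ can be replaced by $\|\hat v_0\|_\infty$ throughout. Also, $M_*$ does not depend on $\alpha$. Thus \eqref{explicit} with $m=0$ gives
\[
\|u\|_2^2+\alpha^2\|\nabla u\|_2^2\leq C(1+t)^{-n/2}
\]
with $C$ independent of $\alpha$, which is \cite[Theorem 6.2]{BS}.
\end{Remark}

\section{Appendix}

We prove Theorem \ref{exist} by the usual fixed point method; compare \cite{FK}, \cite{MS}.

\begin{proof}[Proof of Theorem \ref{exist}]
\emph{Reduction.} Fields with the regularity in Definition \ref{weak} belong to $C([0,T];L^2_\sigma)$, see \cite[Chapter III, Lemma 1.2]{T}. By Lemma \ref{form}, a weak solution therefore gives a solution $w=J^{-1}v\in X^1_T$ of \eqref{weq}. Conversely, if $w\in X^1_T$ solves \eqref{weq} for every $T$, then $w_t\in L^2(0,T;L^2_\sigma)$ by \eqref{BX}, and $v=Jw$ is a weak solution.

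\emph{Existence.} We have $w_0\in H^k_\sigma$. For $T\leq1$ and $f\in X^k_T$, let $\Phi f$ solve the heat equation with data $w_0$ and source $-B(f,f)$. By \eqref{heat} and \eqref{BX}, in the norm of $X^k_T$,
\begin{align*}
\|\Phi f\|&\leq C_1\|w_0\|_{H^k}+C_2T^{1/4}\|f\|^2,\\
\|\Phi f-\Phi g\|&\leq C_2T^{1/4}(\|f\|+\|g\|)\|f-g\|.
\end{align*}
Hence $\Phi$ is a contraction of the closed ball of radius $R=2C_1\|w_0\|_{H^k}$ when $4C_2T^{1/4}R\leq1$. This gives a solution for a time depending only on $\|w_0\|_{H^k}$. By \eqref{gronwall}, $\|w(t)\|_{H^k}$ is bounded independently of the interval of existence. The construction can thus be repeated with a fixed time step, and $w$ is global.

\emph{Uniqueness.} If $w^1,w^2\in X^1_T$ solve \eqref{weq} with the same data, the same estimates give, for $\tau\leq\min(1,T)$,
\[
\|w^1-w^2\|_{X^1_\tau}\leq C\tau^{1/4}\big(\|w^1\|_{X^1_T}+\|w^2\|_{X^1_T}\big)\|w^1-w^2\|_{X^1_\tau}.
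\]
The solutions agree on $[0,\tau]$ for small $\tau$, and on $[0,T]$ after finitely many steps of that length.

\emph{Regularity.} For integers $\ell\geq2$, estimate \eqref{B2} implies
\begin{align*}
\|B(f,g)\|_{H^{\ell-2}}&\leq C\|f\|_{H^\ell}\|g\|_{H^\ell},\\
\|\nabla B(f,g)\|_{H^{\ell-2}}&\leq C\big(\|\nabla f\|_{H^\ell}\|g\|_{H^\ell}+\|\nabla g\|_{H^\ell}\|f\|_{H^\ell}\big).
\end{align*}
Suppose $w\in C^p([0,\infty);H^\ell)$ with $\ell=k-2p\geq2$. By the first bound, $w_t=\nu\Delta w-B(w,w)$ lies in $C^p([0,\infty);H^{\ell-2})$, and the product rule gives \eqref{leibniz}. Induction from $p=0$ proves the stated differentiability. The same induction, starting from \eqref{gronwall} and using both bounds in \eqref{leibniz}, shows that for $2p\leq k$,
\[
\sup_{t\geq0}\|\partial_t^pw\|_{H^{k-2p}}+\|\nabla\partial_t^pw\|_{L^2(0,\infty;H^{k-2p})}\leq C(\|v_0\|_{H^K}).
\]
With \eqref{vw}, this gives \eqref{reg}.
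\end{proof}

\end{document}
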